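\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand*{\N}{\mathbf N}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\R}{\mathbf R}

\begin{document}

\title[Root polytopes and the failure of log-concavity]{Root polytopes, parking functions, and the failure of log-concavity for unimodular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The root polytope of an Eulerian digraph is unimodular, so all its triangulations have the same face numbers. Its $h^*$-polynomial enumerates the parking functions of the digraph. For undirected graphs this polynomial is a specialization of the Tutte polynomial, and it is log-concave by a theorem of Huh. We show that for digraphs, log-concavity can fail by a factor that is exponential in the number of edges, and that the ratios of consecutive coefficients can come in any prescribed order.

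We also show that the numbers of interior faces in a triangulation can have arbitrarily many peaks, and that a positive proportion of the log-concavity inequalities can fail for a unimodular polytope spanned by roots of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

K\'alm\'an and Postnikov \cite{kp} identified the interior polynomial \cite{hypertutte} of a bipartite graph with the $h^*$-polynomial of its root polytope \cite{alex}. Their proof counts the interior faces of a triangulation. For a plane graph they also equated this polynomial to the parking function enumerator of the dual, which is an Eulerian digraph. T\'othm\'er\'esz \cite{toth} removed planarity from the last statement. Every connected Eulerian digraph $D$ has a root polytope $Q_D$ (see Section \ref{sec:root}), and its $h^*$-polynomial
\[I_D(x)=a_0+a_1x+a_2x^2+\cdots,\]
which we again call the interior polynomial, enumerates the parking functions of $D$.

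These polytopes are \emph{unimodular}: every full-dimensional simplex spanned by their vertices has normalized volume one. This is far more restrictive than having a unimodular triangulation. In particular, the number $F_l$ of interior faces of codimension $l$ is the same in all triangulations of $Q_D$.

There are good reasons to expect that the sequences $(a_k)$ and $(F_l)$ are log-concave. Suppose that $D$ arises from an undirected graph by replacing each edge with two opposite ones. Then $I_D$ is the reverse of the specialization $T(1,y)$ of the Tutte polynomial \cite{merino}, whose log-concavity was proved by Huh \cite{huh} and later extended to all matroids \cite{adh,bst}. For an arbitrary Eulerian digraph, Gao and Yuan \cite{gy} recently proved that the closely related Murasugi--Stoimenow polynomial is log-concave. We show that the expectation is nevertheless wrong for both sequences.

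\begin{thm}\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item\label{ratios} Let $c_1,\ldots,c_n$ be arbitrary non-negative integers. For every large $m$ there are a connected Eulerian digraph with $O(m)$ edges and an index $k$ such that
\[\frac{a_{k-j}}{a_{k-j+1}}=2^{\,c_jm+O(\log m)}\qquad(j=1,\ldots,n).\]
The implied constants depend only on $c_1,\ldots,c_n$.
\item\label{peaks} There are a connected Eulerian digraph $D$ and indices $l_0<l_1<\cdots<l_{2n}$ such that in every triangulation of $Q_D$,
\[F_{l_0}>F_{l_1}<F_{l_2}>\cdots>F_{l_{2n-1}}<F_{l_{2n}}.\]
\end{enumerate}
\end{thm}

By part \eqref{ratios}, the quotient $a_{k-1}a_{k+1}/a_k^2$ can be exponentially large in the number of edges. Faster growth is impossible, because the coefficients themselves are at most exponential. Both parts come from one family of digraphs whose parking functions fall into two classes, with enumerators that grow at different rates. Superposing two such contributions is a familiar way to destroy unimodality, see for instance \cite{bjorner}. Our task is to arrange it without losing unimodularity.

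Stanley \cite{stanley} asked about the unimodality and log-concavity of $h$-vectors of graded Cohen--Macaulay domains, a class that contains the Ehrhart rings of polytopes with unimodular triangulations. Ferroni \cite{ferroni} recently found polytopes with regular unimodular flag triangulations whose $h^*$-vectors are not unimodal. His construction uses Cayley sums of boxes with long edges, which are far from unimodular. We know of no earlier unimodular polytope whose $h^*$-vector is not log-concave, nor of one whose interior face numbers are not unimodal.

The digraphs in Theorem \ref{thm:main} are not planar. If $D$ is planar, then $Q_D$ is the convex hull of the roots $\mathbf i_v-\mathbf i_u$ that correspond to the edges $u\to v$ of its dual. The dual is a suitably oriented bipartite graph \cite{kt}. Log-concavity fails here too, and not only at isolated places.

\begin{thm}\label{thm:planar}
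For every positive integer $b$ there is a unimodular polytope, spanned by roots of type $A$, whose $h^*$-polynomial has degree $14b-3$ and satisfies $a_{k-1}a_{k+1}>a_k^2$ for $b$ consecutive values of $k$.
\end{thm}

These results fall short of the strongest conclusion one might hope for. We neither construct nor rule out a unimodular polytope whose $h^*$-vector is not \emph{unimodal}. Our examples also say nothing about the orientations of \cite{kp}, in which all edges point from one color class to the other.

Section \ref{sec:park} collects what we need about parking functions. Section \ref{sec:root} introduces the root polytope and relates it to parking functions. The material of these two sections is known, and we include short proofs. In Section \ref{sec:prep} we construct our digraphs and compute their polynomials. The theorems are proved in Section \ref{sec:main}.

\section{Parking functions}\label{sec:park}

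All digraphs $D=(V,E)$ are finite and loopless, and multiple edges are allowed. We call $D$ \emph{Eulerian} if in-degree and out-degree agree at each vertex. A connected Eulerian digraph is strongly connected. We fix a \emph{root} $r\in V$, and write $\N=\{0,1,\ldots\}$ and $[n]=1+x+\cdots+x^{n-1}$.

\begin{Def}[\cite{ps}]
A function $f\colon V\setminus\{r\}\to\N$ is a \emph{parking function} if every non-empty set $S\subset V\setminus\{r\}$ contains a vertex $v$ such that $f(v)$ is less than the number of edges from $v$ to $V\setminus S$. With $|f|=\sum_vf(v)$, the \emph{parking function enumerator} is $p_D(x)=\sum_fx^{|f|}$.
\end{Def}

\begin{lemma}\label{lem:list}
A function $f$ is a parking function if and only if $V\setminus\{r\}$ can be listed so that each $f(v)$ is less than the number of edges from $v$ to $r$ and to vertices listed before $v$.
\end{lemma}

\begin{proof}
To build the list, apply the definition repeatedly to the set of vertices not yet listed. Conversely, given the list and a set $S$, take $v$ to be the first element of $S$.
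\end{proof}

Let $D_1\vee D_2$ be obtained from two disjoint rooted digraphs by identifying their roots. This operation preserves connectedness, planarity, and the Eulerian property. Lemma \ref{lem:list} gives
\begin{equation}\label{eq:product}
p_{D_1\vee D_2}=p_{D_1}\,p_{D_2}.
\end{equation}

\begin{ex}\label{ex:triangle}
The digraph with two vertices and $b$ edges in each direction has enumerator $[b]$. Next, let $T(\alpha,\beta)$ consist of $\alpha$ copies of the directed triangle $r\to v\to w\to r$ and $\beta$ copies of its reverse. Its parking functions are given by $f(v),f(w)<\alpha+\beta$, except for those with both $f(v)\ge\beta$ and $f(w)\ge\alpha$. Hence
\begin{equation}\label{eq:triangle}
p_{T(\alpha,\beta)}=[\alpha+\beta]^2-x^{\alpha+\beta}[\alpha][\beta]
=\frac{1-3x^{\alpha+\beta}+x^{\alpha+2\beta}+x^{2\alpha+\beta}}{(1-x)^2}.
\end{equation}
\end{ex}

\section{The root polytope}\label{sec:root}

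Let $D$ be a connected Eulerian digraph with at least one edge. For $g\in\R^V$, define $\delta g\in\R^E$ by $\delta g(u\to v)=g(u)-g(v)$. Put $W=\R^E/\delta(\R^V)$ and let $\Lambda\subset W$ be the image of $\Z^E$. We write $\bar y$ for the class of $y\in\R^E$, and $\bar e$ for the class of the unit vector of an edge $e$.

\begin{Def}[\cite{toth}]
The \emph{root polytope} $Q_D\subset W$ is the convex hull of the vectors $\bar e$, $e\in E$.
\end{Def}

Since $D$ is Eulerian, the coordinates of $\delta g$ add up to zero. Thus the coordinate sum $|y|$ depends only on $\bar y$. It equals $1$ along $Q_D$, and the vectors $\bar e$ span $W$. Therefore the dimension of $Q_D$ is $d=\dim W-1=|E|-|V|$.

\subsection{Triangulations}

Triangulations are always meant to use only vertices of the polytope. A face is \emph{interior} if it does not lie in the boundary of the polytope.

\begin{lemma}\label{lem:unimod}
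If $\{\,\bar e\mid e\in B\,\}$ is a basis of $W$, then it is a basis of $\Lambda$. Consequently $Q_D$ is unimodular, and for $s\in\N$ we have
\[sQ_D\cap\Lambda=\{\,\bar y\mid y\in\N^E,\ |y|=s\,\}.\]
\end{lemma}

\begin{proof}
The set $E\setminus B$ has $|V|-1$ elements. If it did not connect $V$, then the indicator function $g$ of one of its components would give a non-zero vector $\delta g$ supported on $B$, that is, a linear dependence. Hence $E\setminus B$ is a spanning tree. For each $y\in\Z^E$ there is then a $g\in\Z^V$ such that $y-\delta g$ vanishes on this tree, which proves the first claim. By Carath\'eodory's theorem, every point of $sQ_D$ is a non-negative combination of such a basis. For a point of $\Lambda$ the coefficients must be integers.
\end{proof}

We define the \emph{interior polynomial} $I_D$ as the $h^*$-polynomial of $Q_D$, so that
\begin{equation}\label{eq:ehrhart}
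\sum_{s\ge0}|sQ_D\cap\Lambda|\,x^s=\frac{I_D(x)}{(1-x)^{d+1}}.
\end{equation}
For bipartite graphs, the next formula appears in \cite[Section 5]{kp}.

\begin{lemma}\label{lem:faces}
If a triangulation of $Q_D$ has $F_l$ interior faces of codimension $l$, then
\[\sum_lF_l\,z^l=I_D(1+z).\]
\end{lemma}

\begin{proof}
By Ehrhart--Macdonald reciprocity \cite[Chapter 4]{br}, the generating function of the lattice points in the relative interiors of the polytopes $sQ_D$, $s\ge1$, is $x^{d+1}I_D(1/x)/(1-x)^{d+1}$. By Lemma \ref{lem:unimod}, the relative interior of an interior face of dimension $d-l$ contributes $(x/(1-x))^{d-l+1}$ to the same series. Hence
\[I_D(1/x)=\sum_lF_l\left(\frac{1-x}x\right)^l.\]
Now put $z=(1-x)/x$.
\end{proof}

\subsection{Ehrhart polynomials}

The following is T\'othm\'er\'esz's theorem \cite{toth}, combined with the description of the greedoid polynomial by parking functions \cite{chan}. The second half of our proof is a version of Dhar's burning algorithm, cf.\ \cite{cp}.

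\begin{prop}\label{pro:I=p}
For any choice of the root, $I_D=p_D$.
\end{prop}

\begin{proof}
Call $y\in\N^E$ \emph{reduced} if from every vertex there is a directed path to $r$ along which $y$ vanishes. We claim that the class of each $y\in\N^E$ contains exactly one reduced vector.

For existence, let $g(v)$ be the length of a shortest directed path from $v$ to $r$, with edge lengths $y$. Then $y-\delta g$ is non-negative and vanishes along shortest paths. For uniqueness, let $y$ and $y'=y-\delta g$ both be reduced, where $g(r)=0$. Summing $y'$ along a path from $v$ to $r$ on which $y$ vanishes gives $g(v)\le0$. Exchanging the roles of $y$ and $y'$ gives $g(v)\ge0$. This proves the claim.

By Lemma \ref{lem:unimod}, the left side of \eqref{eq:ehrhart} is therefore $\sum x^{|y|}$, taken over the reduced vectors. Let $0<x<1$, and choose the coordinates of $y$ independently, each being equal to $i$ with probability $(1-x)x^i$. As $d+1=|E|-|V|+1$, it suffices to show that $y$ is reduced with probability $(1-x)^{|V|-1}p_D(x)$.

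Order the edges and start with $R=\{r\}$. At each step, \emph{test} the first untested edge that points from $V\setminus R$ to $R$. The test succeeds if $y$ vanishes on the edge, and in that case we add its tail to $R$. We stop when there is no edge left to test. The vector $y$ is reduced exactly when the run ends with $R=V$. For such a run, let $f(v)$ count the failed tests of edges with tail $v$. The run has probability $(1-x)^{|V|-1}x^{|f|}$. It is recovered from $f$ by the rule that a test at $v$ succeeds precisely when $f(v)$ tests at $v$ have already failed.

It remains to see that this rule, applied to an arbitrary $f$, ends with $R=V$ if and only if $f$ is a parking function. If it ends with $S=V\setminus R\ne\varnothing$, then all edges leaving $S$ have failed their tests, so $S$ violates the definition. If it ends with $R=V$, then the order in which the vertices joined $R$ is a list as in Lemma \ref{lem:list}.
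\end{proof}

\subsection{Planar duality}\label{ssec:planar}

Let $D$ be embedded in the plane. Direct each edge of the dual graph $G$ so that it crosses the corresponding edge of $D$ from left to right. Consider the linear map on $\R^E$ that sends an edge with dual $u\to v$ to the difference of unit vectors $\mathbf i_v-\mathbf i_u$. Its kernel is the cycle space of $G$, which is $\delta(\R^V)$, and it maps $\Z^E$ onto the lattice of integer vectors with sum zero. Hence it identifies $Q_D$, as a lattice polytope, with
\[\operatorname{Conv}\{\,\mathbf i_v-\mathbf i_u\mid u\to v\text{ is an edge of }G\,\}.\]
When the edges of $D$ alternate in and out around every vertex, this is the root polytope of the bipartite graph $G$ in the sense of \cite{alex,kp}.

\section{Preparatory results}\label{sec:prep}

For integers $1\le J<m$, let $D(m,J)$ have the vertices $r,v,w,u_1,\ldots,u_m$ and the following edges:
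\begin{itemize}
\item $r\to u_i$, $u_i\to r$, $u_i\to v$, and $w\to u_i$, once each for $i=1,\ldots,m$;
\item $J$ edges $v\to r$ and $m-J$ edges $v\to w$;
\item one edge $w\to r$ and $J+1$ edges $r\to w$.
\end{itemize}
In-degree and out-degree are both $2$ at $u_i$, both $m$ at $v$, both $m+1$ at $w$, and both $m+J+1$ at $r$. So $D(m,J)$ is a connected Eulerian digraph with $5m+J+2$ edges.

\begin{lemma}\label{lem:formula}
We have $I_{D(m,J)}=A+B$, where
\[A=[J]\,[m+1]\,(1+x)^m,\qquad B=x^J[m-J]\,C,\qquad
C=\sum_{i=0}^m\Biggl(\sum_{h=0}^i\binom mh\Biggr)x^i.\]
\end{lemma}

\begin{proof}
We use Proposition \ref{pro:I=p} and Lemma \ref{lem:list}. A parking function is smaller than the out-degree at each vertex, so it satisfies
\[f(u_i)\in\{0,1\},\qquad f(v)<m,\qquad f(w)\le m.\]
Let $f$ satisfy these conditions, and let $h$ be the number of indices $i$ with $f(u_i)=1$.

If $f(v)<J$, then the list $v,u_1,\ldots,u_m,w$ shows that $f$ is a parking function. These functions contribute $A$.

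Suppose that $f(v)\ge J$. Then in any admissible list, $w$ precedes $v$. Also, $v$ precedes every $u_i$ with $f(u_i)=1$. Thus at most $m-h$ of the $u_i$ precede $w$, and $f(w)\le m-h$. Conversely, if this inequality holds, then we may list first the $u_i$ with $f(u_i)=0$, then $w$, then $v$, and then the remaining $u_i$. These functions contribute
\[x^J[m-J]\sum_{h=0}^m\binom mh(x^h+x^{h+1}+\cdots+x^m)=B.\qedhere\]
\end{proof}

The summand $A$ is monic of degree $2m+J-1$. The summand $B$ has the lower degree $2m-1$, but its leading coefficient is $2^m$. For a polynomial $P$, let $P^{\langle j\rangle}$ denote the coefficient of $x^{\deg P-j}$.

\begin{lemma}\label{lem:jump}
Let $I=I_{D(m,J)}$ and $0\le j<m$. Then
\begin{align*}
1\le I^{\langle j\rangle}&\le(m+2)^j&&\text{if }j<J,\\
2^m\le I^{\langle j\rangle}&\le(j+1)2^m+(m+2)^j&&\text{if }j\ge J.
\end{align*}
\end{lemma}

\begin{proof}
The polynomial $A$ is palindromic with positive coefficients, and it is bounded coefficientwise by $(1-x)^{-m-2}$. Hence $1\le A^{\langle j\rangle}\le(m+2)^j$. The summand $B$ contributes nothing if $j<J$. If $J\le j<m$, it contributes the sum of the top $j-J+1$ coefficients of $C$. Each of these is at most $2^m$, and the leading one equals $2^m$.
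\end{proof}

\begin{ex}
For $J=2$ the top three coefficients of $I$ are $1$, $m+2$, and $2^m+\binom{m+1}2+m+2$. For $m=5$ they are $1$, $7$, and $54$, which is already not log-concave.
\end{ex}

To handle face numbers we use some elementary probability. For a non-zero polynomial $P$ with non-negative coefficients, let $X_P$ be a random variable with probability generating function $P(1+z)/P(2)$. Then $X_{PP'}$ is distributed as the sum of independent copies of $X_P$ and $X_{P'}$. The law of $X_{P+P'}$ is the mixture of those of $X_P$ and $X_{P'}$, with weights proportional to $P(2)$ and $P'(2)$.

Put $\theta=\log_2(4/3)$ and $\gamma=\theta/2-1/6$. Since $(4/3)^3>2$, we have $\gamma>0$.

\begin{lemma}\label{lem:moments}
Let $J=\lceil\theta m\rceil$. For large $m$, each of $A(2)$ and $B(2)$ is at least $\frac16(A(2)+B(2))$. Furthermore,
\[\mathbb E\bigl(X_A-(1+\gamma)m\bigr)^2=O(m)\qquad\text{and}\qquad\mathbb E(X_B-m)^2=O(m).\]
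\end{lemma}

\begin{proof}
We have $A(2)=(2^J-1)(2^{m+1}-1)3^m$ and $(4/3)^m\le2^J\le2(4/3)^m$. We also have $B(2)=(2^m-2^J)C(2)$ and $4^m\le C(2)\le2\cdot4^m$. Therefore
\[2-o(1)\le\frac{A(2)}{8^m}\le4\qquad\text{and}\qquad1-o(1)\le\frac{B(2)}{8^m}\le2,\]
which gives the first claim.

Suppose that $P=\sum_{i=0}^kP_ix^i$ has degree $k$ and $0\le P_0\le\cdots\le P_k$. Then $X_P$ is a mixture of binomial variables with $i$ trials and success probability $\frac12$, and the $i$th weight is $P_i2^i/P(2)\le2^{i-k}$. Hence
\[\mathbb E\Bigl(X_P-\frac k2\Bigr)^2\le\sum_{i=0}^k2^{i-k}\cdot\frac{i+(k-i)^2}4\le\frac{k+3}2.\]
This applies to the four polynomials $[J]$, $[m+1]$, $x^J[m-J]$, and $C$, whose degrees are $J-1$, $m$, $m-1$, and $m$. The variable that belongs to $(1+x)^m$ is binomial with mean $m/3$ and variance $2m/9$. By the triangle inequality in $L^2$, the variable $X_A$ is within $O(\sqrt m)$ of the constant
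\[\frac{\theta m}2+\frac m2+\frac m3=(1+\gamma)m,\]
and $X_B$ is within $O(\sqrt m)$ of $m$.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Prescribed ratios.} Put $\lambda_i=1+c_1+\cdots+c_i$ for $0\le i\le n$, so that $1=\lambda_0\le\cdots\le\lambda_n$. For $m>2n+1$, let
\[D_i=D(\lambda_im,\,n+1+i)\qquad\text{and}\qquad D=D_0\vee\cdots\vee D_n.\]
Then $D$ has $O(m)$ edges. By \eqref{eq:product} and Proposition \ref{pro:I=p}, for $0\le j\le n$ we have
\begin{equation}\label{eq:convolution}
I_D^{\langle n+1+j\rangle}=\sum_{j_0+\cdots+j_n=n+1+j}\ \prod_{i=0}^nI_{D_i}^{\langle j_i\rangle}.
\end{equation}
The number of terms does not depend on $m$. In each term the $j_i$ add up to at most $2n+1$. Hence $j_i\ge n+1+i$ holds for at most one index $i$, and such an index satisfies $i\le j$. By Lemma \ref{lem:jump}, every term of \eqref{eq:convolution} is therefore at most $2^{\lambda_jm}m^{O(1)}$. On the other hand, the term with $j_j=n+1+j$ is at least $2^{\lambda_jm}$. Thus, with $k=\deg I_D-(n+1)$,
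\[a_{k-j}=2^{\,\lambda_jm+O(\log m)}\qquad(0\le j\le n).\]
As $\lambda_j-\lambda_{j-1}=c_j$, part \eqref{ratios} follows.

\smallskip

\emph{Many peaks.} Let $J=\lceil\theta m\rceil$, and let $D$ consist of $n$ copies of $D(m,J)$ with their roots identified. Then
\[I_D=(A+B)^n=\sum_{i=0}^n\binom niA^iB^{n-i}.\]
By Lemma \ref{lem:faces}, the variable $X=X_{I_D}$ takes the value $l$ with probability $F_l/I_D(2)$. Its law is a mixture of the laws of the variables $X_i=X_{A^iB^{n-i}}$. By Lemma \ref{lem:moments}, for large $m$ each weight is at least $6^{-n}$, and
\begin{equation}\label{eq:concentration}
\mathbb E\bigl(X_i-(n+i\gamma)m\bigr)^2=O(m).
\end{equation}
Here and below, constants may depend on $n$.

For $0\le i\le n$, let $U_i$ be the set of integers within distance $\gamma m/4$ of $(n+i\gamma)m$. For $1\le i\le n$, let $N_i$ be the set of integers that lie between $U_{i-1}$ and $U_i$. Each of these sets has $\gamma m/2+O(1)$ elements. Chebyshev's inequality and \eqref{eq:concentration} show that $X_i\notin U_i$ has probability $O(1/m)$. Consequently
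\[\mathbb P(X\in U_i)\ge6^{-n}-O(1/m)\qquad\text{and}\qquad\mathbb P(X\in N_i)=O(1/m).\]
So $X$ takes some value $l_{2i}\in U_i$ with probability at least a positive constant times $1/m$. It takes some value $l_{2i-1}\in N_i$ with probability $O(1/m^2)$. For large $m$ these indices satisfy the inequalities of part \eqref{peaks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Let $D$ be obtained by joining, at the root, $T(6b,b)$ and the two-vertex digraph of Example \ref{ex:triangle}. It is planar, so by Subsection \ref{ssec:planar} the unimodular polytope $Q_D$ is spanned by roots of type $A$.

Write $p_{T(6b,b)}=\sum t_kx^k$. By \eqref{eq:triangle},
\begin{equation}\label{eq:slopes}
t_k-t_{k-1}=\begin{cases}
\phantom{-}1&\text{if }0\le k<7b,\\
-2&\text{if }7b\le k<8b,\\
-1&\text{if }8b\le k<13b,\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $t_k=13b-1-k$ for $8b-1\le k\le13b-1$. Hence $I_D=[b]\,p_{T(6b,b)}$ has degree $14b-3$, and its coefficients are $a_k=t_k+\cdots+t_{k-b+1}$.

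Let $8b-1\le k\le9b-2$. From \eqref{eq:slopes} we get
\[a_{k+1}-2a_k+a_{k-1}=(t_{k+1}-t_k)-(t_{k+1-b}-t_{k-b})=1.\]
With $u=a_{k-1}-a_k=t_{k-b}-t_k$, this gives
\[a_{k-1}a_{k+1}-a_k^2=(a_k+u)(a_k-u+1)-a_k^2=a_{k-1}-u^2.\]
By \eqref{eq:slopes} we have $|u|\le2b$. The number $a_{k-1}$ is a sum of $b$ terms $t_i$ with $7b-1\le i\le9b-2$, and each of them is at least $t_{9b-2}=4b+1$. Thus $a_{k-1}>4b^2\ge u^2$, as required.
\end{proof}

\begin{ex}
A small planar example shows how sensitive log-concavity is to the orientation. Let $G$ consist of three internally disjoint paths of length five with the same two endpoints. Direct its edges from one color class to the other. Then $G$ is dual to $T(3,2)$, and by \eqref{eq:triangle} its interior polynomial has the log-concave coefficients
\[1,\ 2,\ 3,\ 4,\ 5,\ 3,\ 1.\]
Now reverse the second edge of each path. The dual becomes $T(4,1)$. We obtain a $12$-dimensional unimodular polytope, spanned by $15$ roots, whose $h^*$-vector is
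\[1,\ 2,\ 3,\ 4,\ 5,\ 3,\ 2,\ 1.\]
Here $5\cdot2>3^2$.
\end{ex}

Log-concavity of a positive sequence means that its consecutive ratios are monotone. Taking the $c_j$ in Theorem \ref{thm:main} to be distinct shows that for unimodular polytopes, no ordering of a run of ratios is forbidden.

\begin{cor}
For every permutation $\pi$ of $\{1,\ldots,n\}$ there are a unimodular polytope and an index $k$ such that the ratios $\rho_j=a_{k-j}/a_{k-j+1}$ of its $h^*$-coefficients satisfy $\rho_{\pi(1)}<\cdots<\rho_{\pi(n)}$.
\end{cor}

Finally, Perrot and Pham \cite{pp} extended $T(1,y)$ to Eulerian digraphs as the generating function of recurrent sandpile configurations by level. This is also called the Biggs--Merino polynomial. Its coefficients are those of the parking function enumerator in reverse order \cite{chan,ps}, after reversing all edges if the convention requires it. So Huh's theorem does not survive this extension.

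\begin{cor}
The Biggs--Merino polynomial of a connected Eulerian digraph can violate log-concavity by a factor that is exponential in the number of edges.
\end{cor}

\begin{thebibliography}{99}

\bibitem{adh} F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{br} M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, second edition, Springer, 2015.

\bibitem{bst} A.~Berget, H.~Spink, and D.~Tseng, \emph{Log-concavity of matroid $h$-vectors and mixed Eulerian numbers}, Duke Math. J. \textbf{172} (2023).

\bibitem{bjorner} A.~Bj\"orner, \emph{The unimodality conjecture for convex polytopes}, Bull. Amer. Math. Soc. \textbf{4} (1981).

\bibitem{chan} S.~H.~Chan, \emph{Abelian sandpile model and Biggs--Merino polynomial for directed graphs}, J. Combin. Theory Ser. A \textbf{154} (2018).

\bibitem{cp} D.~Chebikin and P.~Pylyavskyy, \emph{A family of bijections between $G$-parking functions and spanning trees}, J. Combin. Theory Ser. A \textbf{110} (2005).

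\bibitem{ferroni} L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem{gy} Y.~Gao and T.~Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.

\bibitem{huh} J.~Huh, \emph{$h$-vectors of matroids and logarithmic concavity}, Adv. Math. \textbf{270} (2015).

\bibitem{hypertutte} T.~K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. \textbf{244} (2013).

\bibitem{kp} T.~K\'alm\'an and A.~Postnikov, \emph{Root polytopes, Tutte polynomials, and a duality theorem for bipartite graphs}, Proc. London Math. Soc. \textbf{114} (2017).

\bibitem{kt} T.~K\'alm\'an and L.~T\'othm\'er\'esz, \emph{Root polytopes and Jaeger-type dissections for directed graphs}, Mathematika \textbf{68} (2022).

\bibitem{merino} C.~Merino L\'opez, \emph{Chip firing and the Tutte polynomial}, Ann. Comb. \textbf{1} (1997).

\bibitem{pp} K.~Perrot and T.~V.~Pham, \emph{Chip-firing game and a partial Tutte polynomial for Eulerian digraphs}, Electron. J. Combin. \textbf{23} (2016).

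\bibitem{alex} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no.~6.

\bibitem{ps} A.~Postnikov and B.~Shapiro, \emph{Trees, parking functions, syzygies, and deformations of monomial ideals}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{stanley} R.~P.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989).

\bibitem{toth} L.~T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, J. Combin. Theory Ser. A \textbf{206} (2024).

\end{thebibliography}

\end{document}
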